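# Steady-state currents of a totally asymmetric exclusion process with extended particles and site-dependent hopping rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the steady-state current $J$ of an open totally asymmetric exclusion process (TASEP) whose particles cover $d$ sites and whose hopping rates vary from site to site. This is the standard model of ribosome traffic on mRNA. Closed formulae for $J$ have been proposed for uniform and for smoothly varying rates. We prove three results that allow large differences between neighboring rates. First, when entry is fast enough, $K\le 1/J\le(\sqrt K+\sqrt{\hat\tau})^2$, where $\hat\tau$ is the largest mean dwell time and $K$ is the largest sum of $d$ consecutive ones. Second, $J$ equals the smallest current carried by a short segment of the lattice, up to a relative error that is independent of the rates, the particle size and the lattice length. Third, we find the exact currents and phase diagram whenever rates $d$ sites apart are nearly equal. The uniform and smooth formulae are special cases, whereas the usual smoothing of rough rates is shown to be inexact.

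## 1. Introduction

Driven exclusion processes are minimal models of traffic along a track. In the TASEP, particles enter a lattice at rate $\alpha$, hop to the right when there is room, and leave at rate $\beta$. For point particles and uniform rates the steady state is known exactly [1], and the current has an entry-limited, an exit-limited and a maximal phase. The process was introduced to describe mRNA translation [2], which has two further features. A ribosome covers $d\approx10$ codons, and its hopping rate changes from one codon to the next.

Lakatos and Chou [3] treated the first feature. For unit interior rates they combined a discrete Tonks gas with a mean field theory of the boundaries. They conjectured that on a long lattice the currents in the three phases are exactly

$$J_L=\frac{\alpha(1-\alpha)}{1+(d-1)\alpha},\qquad J_R=\frac{\beta(1-\beta)}{1+(d-1)\beta},\qquad J_{max}=\frac1{(1+\sqrt d)^2},\tag{1}$$

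with critical rates $\alpha^*=\beta^*=1/(1+\sqrt d)$. An extremal principle gives the same diagram [4], and the corresponding hydrodynamics was developed in [5].

Much less is known when both features are present [6]. Shaw, Zia and Lee [4] gave upper and lower bounds for arbitrary rates. Approximations include mean field theories [7], a single-bottleneck rule for $d=1$ [8], and expansions in small $\alpha$ [9]. The most general closed formulae are those of Erdmann-Pham, Dao Duc and Song [10]. They assume that a hydrodynamic limit exists and that the rates sample a smooth function. Rough rates are first replaced by a moving average. For $d=1$, macroscopically varying rates have been treated rigorously (see [11] and references there), and a three-phase diagram has been conjectured for periodic rates [12]. We know of no exact current for a long open lattice with extended particles and rates that vary on the scale of one site.

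Here we obtain such currents. When a particle hops, a vacancy moves back exactly $d$ sites, so each vacancy meets only one residue class of sites modulo $d$. Rates of period $d$ are therefore solvable, however rough they are. Comparison with these lattices gives explicit bounds for arbitrary rates, (9) and (10). A separate argument gives a minimal current principle for arbitrary rates, (13). Together these yield the exact phase diagram (16), with the error estimate (17).

Section 2 contains the proofs. Section 3 draws the consequences for currents, densities and phase boundaries, and compares them with earlier formulae. Section 4 summarizes the results and their limits.

## 2. Last Passage Theories

We locate a particle by its left edge, which lies in one of the sites $1,\dots,N$, with $N\ge d$. A particle at $i<N$ advances at rate $p_i$ unless another is located at $i+d$. A particle enters site 1 at rate $p_0=\alpha$ if none is located in $1,\dots,d$, and leaves site $N$ at rate $p_N=\beta$. These are the complete entry and exit rules of [3] on a track of $N+d-1$ sites.

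Write $\tau_i=1/p_i$ for the mean dwell times and $T=1/J$. A *window* is a set of $d$ consecutive sites. The symbols $e$, with various indices, denote independent exponential variables of mean one.

### 2.1 Simple Bounds

Start from the empty lattice. Let $G(k,i)$ be the time at which the $k$th particle leaves site $i$, where leaving site 0 means entering. As for queues in tandem with blocking [13],

$$G(k,i)=\max\{G(k,i-1),\,G(k-1,i+d)\}+\tau_ie_{k,i}.\tag{2}$$

Here $G(0,\cdot)=0$, and terms with a site outside $[0,N]$ are omitted. When $i+d>N$ we may equally use $G(k-1,N)$ as the second term, since it does not exceed the first.

Give the cell $(k,i)$, in row $k$, the weight $\tau_ie_{k,i}$. A *path* takes forward steps $(k,i)\to(k,i+1)$ and backward steps $(k,i)\to(k+1,i-d)$ within the sites $[0,N]$. By (2), $G(n,i)$ is the largest weight of a path from $(1,0)$ to $(n,i)$. The process is a finite irreducible Markov chain, and $G(n,0)\le G(n,N)\le G(n+\lceil N/d\rceil,0)$. Hence

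$$T=\lim_{n\to\infty}\frac{\mathbb E\,G(n,0)}n=\lim_{n\to\infty}\frac{\mathbb E\,G(n,N)}n .\tag{3}$$

A *chain* is a sequence of intervals $[a_k,b_k]\subset[0,N]$, one in each row $k=1,\dots,n$, with $a_{k+1}\ge b_k-d$. Every path is a chain. Since $G(k,i)$ is nondecreasing in $i$, (2) shows that no chain outweighs $G(n,N)$. Thus $G(n,N)$ is also the largest weight of a chain. Its mean is subadditive in $n$, so (3) defines $T$ even when some dwell times vanish.

A segment $I\subset[0,N]$ of at least $d+1$ sites is itself a lattice, whose first and last rates govern entry and exit. Denote its inverse current by $T(I)$. The chain formula gives four properties. The first and third are familiar in queueing theory [14].

- **(P1)** $T$ is nondecreasing, convex and homogeneous of degree one in $(\tau_0,\dots,\tau_N)$. Indeed, $G(n,N)$ is a maximum of linear functions with nonnegative coefficients.
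- **(P2)** $T(I)\le T(I')$ if $I\subset I'$, because a chain in $I$ is a chain in $I'$.
- **(P3)** $T$ is unchanged when $\tau_0,\dots,\tau_N$ is reversed. The map $(k,i)\mapsto(n+1-k,N-i)$ sends chains to chains.
- **(P4)** $T$ is at least the sum of any $d+1$ consecutive dwell times. Use the same interval in every row.

Define

$$\hat\tau=\max_{1\le i\le N}\tau_i,\qquad K=\max_{W\subset[1,N]}\ \sum_{i\in W}\tau_i ,$$

where $W$ runs over windows. By (P4), $T\ge K$. This is the familiar bottleneck bound [4].

### 2.2 Tonks Current for Rates of Period $d$

Fix $z>0$ and put $f(t)=t/(1-zt)$ for $0\le t<1/z$. For a list $t=(t_1,\dots,t_N)$ of such numbers, a *$t$-walk* is a process distributed as $S(i)=\sum_{j\le i}f(t_j)e_j$, with $S(0)=0$.

We use Burke's property [15] in the following form. Let $U$ be a $t$-walk and, with new exponential variables, set

$$Q(0)=e_0/z,\qquad Q(i)=\max\{Q(i-1),U(i)\}+t_ie_i .\tag{4}$$

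Then $Q-Q(0)$ is again a $t$-walk.

To see this, suppose inductively that $Y=Q(i-1)-U(i-1)$ is exponential with rate $z$ and independent of the earlier increments of $Q$. If $t_i=0$, the next increment vanishes and $Y$ is unchanged. Otherwise $X=U(i)-U(i-1)$ has rate $1/t_i-z$. Then $\min(X,Y)$ has the same law as $w=t_ie_i$ and is independent of $X-Y$. Consequently

$$\big(Q(i)-Q(i-1),\ Q(i)-U(i)\big)=\big((X-Y)^++w,\ (Y-X)^++w\big)$$

has the law of $(X,Y)$. It is independent of the earlier increments, which completes the induction.

Now extend given rates $p_1,\dots,p_d$ periodically, and let $0<z<\min p_i$. The *matched lattice* has entrance rate $z$, rates $p_i$ for $1\le i\le N-d$, and rates $p_i-z$ on its last $d$ sites.

Replace the initial row $G(0,\cdot)$ by a walk $S$ with independent exponential increments of rates $p_i-z$. This changes $G(n,0)$ by at most $S(N)$ and so does not affect $T$. By periodicity, $S(i+d)-S(d)$ has the same law as $S(i)$ for $i\le N-d$, as a process. So (4) shows that the first $N-d$ increments of $G(1,\cdot)$ have the same joint law as those of $S$. The last $d$ increments are new weights, which have the required rates by construction.

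The law of the increments is therefore the same in every row. Also, $G(1,0)-G(0,0)=S(d)+e_{1,0}/z$. For every $N\ge d$, the matched lattice thus has

$$T=\Phi(z),\qquad \Phi(z)\equiv\frac1z+\sum_{i=1}^d\frac1{p_i-z}.\tag{5}$$

For unit rates, $1/\Phi(z)$ is the Tonks gas current of [3] at density $z/[1+(d-1)z]$. Sums of this form are known from exclusion processes with particle-dependent rates [16]. In our case it is the vacancies that carry the different rates.

The function $\Phi$ is strictly convex on $(0,\min p_i)$ and diverges at both ends. Let $z^*$ be its minimizer, and define

$$\Theta(\gamma)=\Phi(\min\{\gamma,z^*\}),\qquad 0<\gamma\le\infty.\tag{6}$$

### 2.3 Refined Bounds for Arbitrary Rates

Without periodicity, the increments produced by one row arrive at the next in the wrong order. We correct this by rearrangement. The exchange used below is related to the ordering of exponential servers in tandem [17].

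For a list $A$ of nonnegative numbers, let $\nu_A(l,\theta)=\#\{j\le l:A_j>\theta\}$. Suppose that two lists of length $m$ satisfy $\nu_A\le\nu_B$ for all $l$ and all $\theta\ge0$. We claim that there is a coupling with

$$\sum_{j\le l}A_je_j\le\sum_{j\le l}B_je'_j\qquad\text{for all }l .$$

Two operations raise all the partial sums under a suitable coupling. One is to increase an entry. The other is to exchange two entries $a<b$, not necessarily adjacent, with $a$ on the left. For the exchange, condition on the sum $s$ of the two variables. The variable of mean $a$ then has a decreasing density on $[0,s]$, or vanishes if $a=0$. It is therefore stochastically smaller than its complement. We can thus keep the sum and all other variables fixed while increasing the left variable.

It remains to turn $A$ into $B$ by these operations. Let $j$ be the first index at which they differ, so that $A_j<B_j$. Let $l>j$ be the first index with $A_j<A_l\le B_j$, and exchange $A_j$ with $A_l$. If there is no such index, raise $A_j$ to $B_j$ and put $l=m+1$.

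This operation can change $\nu_A(r,\theta)$ only when $j\le r<l$ and $A_j\le\theta<B_j$, and then only by one. For such $r$ and $\theta$, all of the original entries $A_j,\dots,A_r$ that exceed $\theta$ also exceed $B_j$. Their number is at most the number of $B_j,\dots,B_r$ that exceed $B_j$. This is strictly less than the number that exceed $\theta$. Hence $\nu_A\le\nu_B$ still holds afterwards. Each operation strictly raises $A_j$ within a finite set of values, so the procedure ends at $B$. This proves the claim.

Next allow the dwell times to depend on the particle. Let row $k$ have entrance rate $z$ and dwell times $t^k=(t^k_1,\dots,t^k_N)$, and let $t^0$ be one more such list. Let $\sigma^k$ be nonincreasing lists of length $d$. Assume that all entries lie in $[0,1/z)$ and that

$$\nu_{t^{k-1}}(\min\{i+d,N\},\theta)\le\nu_{\sigma^k}(d,\theta)+\nu_{t^k}(i,\theta)\tag{7}$$

for all $k\ge1$, $0\le i\le N$ and $\theta\ge0$.

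We construct variables $C_k$ and $t^k$-walks $S_k$, independent of later rows, such that $G(k,\cdot)\le C_k+S_k$. Begin with $C_0=0$. At step $k$, let $A$ be $t^{k-1}$ followed by $d$ zeros, and let $B$ be $\sigma^k$ followed by $t^k$. Condition (7) gives $\nu_A\le\nu_B$ for $l\ge d$. For $l<d$ this follows from the case $l=d$, because $\sigma^k$ is nonincreasing.

Since $f$ is increasing, the claim applies to $f(A)$ and $f(B)$. It gives

$$S_{k-1}(\min\{i+d,N\})\le Z_k+U(i),$$

where $U$ is a $t^k$-walk and $\mathbb EZ_k=\sum_rf(\sigma_r^k)$. The coupling is made independently of the weights in rows $k,k+1,\dots$. Build $Q$ from $U$ and the weights of row $k$ as in (4). Then (2) gives $G(k,i)\le C_{k-1}+Z_k+Q(i)$. We may therefore take $S_k=Q-Q(0)$ and $C_k=C_{k-1}+Z_k+Q(0)$, and obtain

$$\mathbb E\,G(n,0)\le\frac nz+\sum_{k=1}^n\sum_{r=1}^df(\sigma^k_r).\tag{8}$$

Return to the original lattice and take any $z>0$ with $z\le\alpha$ and $z\hat\tau<1$. Lowering the entrance rate to $z$ can only increase $T$. We apply (8) in two ways.

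For the first, let $\tau_r^*$ be the maximum, over windows in $[1,N]$, of the $r$th largest dwell time in the window. The choices $t^k=(\tau_1,\dots,\tau_N)$ and $\sigma^k=\tau^*$ satisfy (7). Hence

$$\frac1J\le\frac1z+\sum_{r=1}^d\frac{\tau^*_r}{1-z\tau^*_r}.\tag{9}$$

For the second, we round every dwell time to $0$ or $\hat\tau$ by systematic sampling [18]. Let $x_i=\tau_1+\dots+\tau_i$, with $x_0=0$. Let $\xi$ be uniform on $[0,1]$ and independent of the weights, and set

$$y_{k,i}=\Big\lfloor\frac{x_i+kK}{\hat\tau}+\xi\Big\rfloor,\qquad t^k_i=\hat\tau\,(y_{k,i}-y_{k,i-1})\in\{0,\hat\tau\}.$$

The mean of $t_i^k$ is $\tau_i$. For fixed $e_{k,i}$, the time $G(n,0)$ is convex in the array of dwell times. By Jensen's inequality, rounding can only increase its mean.

Let $\sigma^k$ consist of $y_{k,0}-y_{k-1,0}$ entries $\hat\tau$, followed by zeros. The number of nonzero entries has mean $K/\hat\tau$ and is at most $\lceil K/\hat\tau\rceil\le d$. Since $x_{\min\{i+d,N\}}\le x_i+K$, we have $y_{k-1,\min\{i+d,N\}}\le y_{k,i}$, which is exactly (7). Averaging (8) over $\xi$ gives

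$$\frac1J\le\frac1z+\frac K{1-z\hat\tau}.\tag{10}$$

Both (9) and (10) hold for all rates and every $N\ge d$. By (P3), each has a mirror image with the roles of entrance and exit exchanged.

### 2.4 Minimal Current Principle

Fix an integer $v\ge2$ and assume $N\ge(3v+1)d$. Let $T^{(v)}$ be the largest $T(I)$ among segments of $(3v+1)d$ sites. By (P2), $T^{(v)}\le T$. For an inequality in the other direction we cut paths into pieces, as in the coarse graining arguments of percolation theory [19]. We then pair the pieces into loops that fit inside single segments.

*Cutting.* The windows $\Gamma_j=[jvd,\,jvd+d-1]$ contained in $[0,N]$ are called *gates*. No step is longer than $d$, so a path cannot cross a gate without visiting it. Take a path from $(1,0)$ to $(n,0)$. Cut it whenever it reaches a gate other than the one it last visited, and assign the cut cell to both pieces.

This produces up pieces from $\Gamma_j$ to $\Gamma_{j+1}$, down pieces from $\Gamma_{j+1}$ to $\Gamma_j$, and one final piece from $\Gamma_0$ to $\Gamma_0$. The pieces between $\Gamma_j$ and $\Gamma_{j+1}$ lie in

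$$I_j=[(j-1)vd,\ (j+2)vd+d-1]\cap[0,N],$$

which has at most $(3v+1)d$ sites. The final piece lies in $I_0$.

The path returns to $\Gamma_0$, so for each $j$ there are equally many up and down pieces. A down piece needs at least $v$ backward steps, and the whole path has $n-1$. The total number $q$ of down pieces is therefore at most $n/v$.

*Counting.* The *skeleton* of a path records, for each row, the word of ups and downs completed in that row. It determines the gates and the rows of every piece. A skeleton consists of $n$ words in two letters, of total length at most $2n/v$. The sum of $(2v)^{-\text{total length}}$ over all $n$-tuples of words is $(1-1/v)^{-n}$. So the number of skeletons is at most

$$(2v)^{2n/v}(1-1/v)^{-n}\le \exp(nh),\qquad h=\frac{2\ln(6v)}v .$$

*Mean weights.* Let $u_j(r)$ be the expected largest weight of a path in $I_j$ that goes from $\Gamma_j$ to $\Gamma_{j+1}$ and occupies $r$ given rows. Define $u_j'(r')$ likewise for the opposite direction.

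Alternate such paths, starting each in a new row. Two sites of one gate differ by less than $d$, so the result is a chain in $I_j$. Repeating the pair many times and using (3) gives

$$u_j(r)+u_j'(r')\le(r+r')\,T^{(v)}.$$

In the same way, a final piece on $r$ rows has expected largest weight at most $rT^{(v)}$.

Let $F_s$ be the largest weight of a path with skeleton $s$. Its $2q+1$ pieces occupy $n+2q$ rows, counted with multiplicity. Pairing up pieces with down pieces, we find

$$\mathbb EF_s\le(n+2q)\,T^{(v)}\le n(1+2/v)\,T^{(v)}.\tag{11}$$

*Fluctuations.* We use an inequality of Bobkov and Ledoux [20]. Let $F$ be a Lipschitz function of finitely many independent unit exponentials, with $|\partial_jF|\le a$ and $\sum_j(\partial_jF)^2\le b$ almost everywhere. Then

$$\mathbb E\exp[\lambda(F-\mathbb EF)]\le\exp(4\lambda^2b),\qquad 0\le\lambda\le\frac1{2a}.\tag{12}$$

(This is their inequality $\mathrm{Ent}(\exp g)\le4\,\mathbb E(|\nabla g|^2\exp g)$ for $|\partial_jg|\le\frac12$, integrated by Herbst's argument.)

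The function $F_s$ is a maximum of linear forms whose coefficients are the dwell times along a path. Each coefficient is at most $T$, by (P4). Their sum is the mean weight of that path, which is at most $\mathbb EG(n,0)$. So (12) applies with $a=T$ and $b=T\,\mathbb EG(n,0)$. Since $G(n,0)=\max_sF_s$,

$$\lambda\,\mathbb EG(n,0)\le\ln\sum_s\mathbb E\exp(\lambda F_s)\le nh+\lambda n(1+2/v)T^{(v)}+4\lambda^2T\,\mathbb EG(n,0).$$

Suppose $h\le1$ and take $\lambda=\sqrt h/(2T)$. Dividing by $\lambda n$ and letting $n\to\infty$ gives

$$T\le(1+2/v)T^{(v)}+4\sqrt h\,T\le T^{(v)}+(2/v+4\sqrt h)\,T.$$

For $v\ge2$ we have $2/v+4\sqrt h\le7\sqrt{\ln(6v)/v}$. Writing $J^{(v)}=1/T^{(v)}$ for the smallest current of a segment, we conclude that

$$(1-\varepsilon_v)\,J^{(v)}\le J\le J^{(v)},\qquad \varepsilon_v=7\sqrt{\frac{\ln(6v)}v}.\tag{13}$$

If $h>1$, then $\varepsilon_v>1$ and (13) is trivial. The error $\varepsilon_v$ does not depend on $N$, on $d$ or on the rates.

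### 2.5 Matching Phase Boundaries

First consider a half-line with entrance rate $\alpha\in(0,\infty]$ and interior rates of period $d$. Let $H_M(\alpha)=T([0,M])$ and $H(\alpha)=\sup_MH_M(\alpha)$. All windows contain the same rates, so (9) gives $H(\alpha)\le\Theta(\alpha)$.

For the opposite inequality, take $z<z^*$ and apply (13) to a long matched lattice, for which $T=\Phi(z)$. The segment containing site 0 has $T(I)\le H(z)$. Every other segment lies in $[1,N]$, where the dwell times are at most those of the matched lattice with parameter $z^*$. For these segments, (P1), (P2) and (5) give $T(I)\le\Phi(z^*)$. Therefore

$$(1-\varepsilon_v)\,\Phi(z)\le\max\{H(z),\Phi(z^*)\}.$$

Let $v\to\infty$. Since $\Phi(z)>\Phi(z^*)$, we obtain $H(z)=\Phi(z)$ for all $z<z^*$.

By (P1), $H$ is a convex function of $1/\alpha\in[0,\infty)$. It lies above its tangent line at each point $1/z$ with $z<z^*$. As $z\uparrow z^*$, these lines converge to the constant $\Phi(z^*)$, because $\Phi'(z^*)=0$. So $H\ge\Phi(z^*)$ everywhere, and $H=\Theta$.

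Any segment of $(3v+1)d$ sites either contains site 0 or can be translated, by a multiple of $d$, into $[1,(3v+2)d]$. Applying (13) to $[0,M']$ and letting $M'\to\infty$ gives

$$(1-\varepsilon_v)\,\Theta(\alpha)\le H_M(\alpha)\le\Theta(\alpha)\qquad\text{for }M\ge(3v+2)d .\tag{14}$$

Now take any lattice with positive dwell times, and measure its departure from period $d$ by

$$\delta=\max_{1\le i\le N-1-d}\big|\ln(p_{i+d}/p_i)\big| .$$

For a window $W\subset[1,N-1]$, define $\Phi_W$ and $\Theta_W$ by (5) and (6), using the rates in $W$. Let $W_L=[1,d]$ and $W_R=[N-d,N-1]$, and set

$$J_L=\frac1{\Theta_{W_L}(\alpha)},\qquad J_R=\frac1{\Theta_{W_R}(\beta)},\qquad J_{max}=\min_W\frac1{\Theta_W(\infty)},\qquad J^\circ=\min\{J_L,J_R,J_{max}\}.\tag{15}$$

Let $\alpha^*$ and $\beta^*$ be the smallest positive roots of $\Phi_{W_L}=1/J_{max}$ and $\Phi_{W_R}=1/J_{max}$, respectively. Then $J^\circ$ has three regimes:

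$$\begin{array}{lll}
\text{(I)}&\alpha<\alpha^*,\ J_L\le J_R:&\displaystyle\frac1{J^\circ}=\frac1\alpha+\sum_{i=1}^{d}\frac1{p_i-\alpha}\\[12pt]
\text{(II)}&\beta<\beta^*,\ J_R\le J_L:&\displaystyle\frac1{J^\circ}=\frac1\beta+\sum_{i=N-d}^{N-1}\frac1{p_i-\beta}\\[12pt]
\text{(III)}&\alpha\ge\alpha^*,\ \beta\ge\beta^*:&\displaystyle\frac1{J^\circ}=\max_W\ \min_{0<z<\min_Wp_i}\Big[\frac1z+\sum_{i\in W}\frac1{p_i-z}\Big].
\end{array}\tag{16}$$

To compare $J$ with $J^\circ$, choose an integer $v$ with $2\le v\le N/(5d)$ and $\varepsilon_v<1$. Put $M=(3v+2)d$, so that $M+1\le N-1$. Consider an interior segment of at most $M+1$ sites and any window inside it. The dwell times in the segment are within a factor $\kappa=\exp(4v\delta)$ of the periodic extension of that window. By (P1), replacing them by this extension changes the inverse current by at most the factor $\kappa$. This remains true when a boundary site is attached.

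For an upper bound on $T$, note that no segment of $(3v+1)d$ sites contains both 0 and $N$. Use $H=\Theta$ and (P3) for each such segment:

- If it contains 0, then $T(I)\le\kappa/J_L$.
- If it contains $N$, then $T(I)\le\kappa/J_R$.
- Otherwise it compares with a segment of a periodic half-line with $\alpha=\infty$, and $T(I)\le\kappa/J_{max}$.

Hence (13) gives $(1-\varepsilon_v)T\le\kappa/J^\circ$.

For a lower bound, apply (P2) and (14) to three segments. The first two are $[0,M]$ and the reversal of $[N-M,N]$. The third is an interior segment of $M+1$ sites containing the window that attains $J_{max}$, with its first dwell time lowered to zero. The function $\Theta_W$ does not depend on the order of the rates in $W$, so together these give $T\ge(1-\varepsilon_v)/(\kappa J^\circ)$. We have proved

$$(1-\varepsilon_v)\exp(-4v\delta)\ \le\ \frac J{J^\circ}\ \le\ \frac{\exp(4v\delta)}{1-\varepsilon_v}.\tag{17}$$

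In particular, **$J/J^\circ\to1$ whenever $N/d\to\infty$ and $\delta\to0$.** The convergence is uniform in $\alpha$, $\beta$ and $d$. No relation is required between rates in different residue classes.

## 3. Steady-State Properties

### 3.1 Currents

For unit interior rates, (16) reduces to (1). Next take $p_i=\lambda(i/N)$ with $\lambda$ positive and Lipschitz, and fix $d$. Then $\delta=O(d/N)$, and the choice $v\approx(N/d)^{2/3}$ makes the error in (17) of order $(d/N)^{1/3}\sqrt{\ln(N/d)}$. The limiting currents in phases (I) and (III) are

$$\frac{\alpha(\lambda(0)-\alpha)}{\lambda(0)+(d-1)\alpha}\qquad\text{and}\qquad\frac{\min\lambda}{(1+\sqrt d)^2},$$

and phase (II) is the mirror image of phase (I). These are the formulae of [10], now obtained without a hydrodynamic assumption. Equation (16) also covers $d$ unrelated profiles $\lambda_1,\dots,\lambda_d$, one for each residue class.

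Smoothing does not give the exact current of a rough lattice. Let the rates have period $d$ without being constant, and let $\bar\tau$ and $\bar p$ be the mean dwell time and mean rate. The moving averages over $d$ sites are then constant. Strict convexity of $f$ gives

$$\frac1{J_{max}}>\bar\tau\,(1+\sqrt d)^2\ge\frac{(1+\sqrt d)^2}{\bar p}.$$

Averaging either the dwell times or the rates thus overestimates the maximal current.

For example, suppose that each period has $m$ sites of dwell time $\tau$ and that the others are arbitrarily fast. The exact value is $1/J_{max}=\tau(1+\sqrt m)^2$. For $m=1$ and large $d$, averaging the dwell times is wrong by a factor close to 4. Averaging the rates is wrong by an unbounded factor.

For arbitrary rates, the right side of (10) is smallest at $z=1/(\hat\tau+\sqrt{K\hat\tau})$. Whenever $\alpha$ is at least this large,

$$K\le\frac1J\le\big(\sqrt K+\sqrt{\hat\tau}\big)^2.\tag{18}$$

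The example above has $K=m\tau$, so the upper bound is attained in the limit for every integer ratio $K/\hat\tau$. The value $J_{max}$ in (1) is the case $m=d$. Likewise, (14) shows that the minimum of (9) over $z$ is attained in the limit by the periodic lattice with dwell times $\tau^*$.

The elementary alternative to (18) is to slow every site to the rate $1/\hat\tau$, which gives $1/J\le\hat\tau(1+\sqrt d)^2$. This exceeds $K$ by a factor of at least $d\hat\tau/K$, which need not approach one for long particles. In contrast, (18) always determines $J$ within a factor of 4. If all dwell times lie in a fixed interval $[\tau_-,\tau_+]$ with $\tau_->0$, it gives

$$1\le\frac1{JK}\le\Big(1+\sqrt{\frac{\tau_+}{d\,\tau_-}}\Big)^2 .$$

So $J\sim1/K$ as $d\to\infty$, uniformly over all such rate sequences and all lattice lengths.

### 3.2 Particle Densities

Let $\rho_i$ be the probability that a particle is located at $i$. At most one particle lies in $[1,d]$, and a particle on the last $d$ sites is never blocked. Flux balance therefore gives

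$$\frac1d\sum_{i=1}^d\rho_i=\frac1d\Big(1-\frac J\alpha\Big),\qquad \rho_i=\frac J{p_i}\quad(N-d<i\le N).\tag{19}$$

Equations (9), (10) and (16) thus give bounds and exact limits for the boundary densities as well. For unit interior rates, (19) yields the entrance density $\alpha/[1+(d-1)\alpha]$ in phase (I). It also yields the two exit densities $J/\beta$ and $J$ found in [3].

In the matched lattice, Section 2.2 shows that a particle spends a mean time $1/(p_i-z)$ at site $i$. Little's law then gives the whole profile, $\rho_i=1/[(p_i-z)\Phi(z)]$, for every $N$.

### 3.3 Phase Boundaries

By (P3), a uniform lattice satisfies $J(\alpha,\beta)=J(\beta,\alpha)$ at every finite $N$. This explains the symmetry noted in [3], which holds although particle-hole symmetry is absent.

For rates of period $d$, the windows $W_L$ and $W_R$ contain the same rates. Hence $\alpha^*=\beta^*=z^*$, and phases (I) and (II) meet on the line $\alpha=\beta$, whatever the order of the rates. The first derivative of $J^\circ$ jumps across this line. Across the boundary with phase (III) it is continuous, while the second derivative jumps by

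$$2J_{max}^2\Big[\frac1{z^{*3}}+\sum_{i=1}^d\frac1{(p_i-z^*)^3}\Big].$$

For unit rates this equals $2/\sqrt d$, the value predicted in [3]. If instead some window has strictly smaller capacity $1/\Theta_W(\infty)$ than $W_L$, then $\Phi'_{W_L}(\alpha^*)<0$. In that case $J^\circ$ has a kink at $\alpha^*$.

The three-phase structure also holds for interior rates of any period $P$, including periods that do not divide $d$. Let $N\to\infty$ in a fixed residue class modulo $P$. By (P2) and (13), $T$ tends to $\max\{H_L(\alpha),H_R(\beta)\}$, where $H_L$ and $H_R$ are the suprema of $T(I)$ on the two half-lines.

Let $T_b$ be the supremum of $T(I)$ over interior segments. Then $H_L\ge T_b$. Equality holds for $\alpha\ge p_P$, since $[0,M]$ is then no slower than $[P,P+M]$. Moreover, $H_L$ is convex and nondecreasing in $1/\alpha$, and $H_L\ge1/\alpha$. So there is a critical rate $\alpha^*\in(0,p_P]$ such that $H_L=T_b$ above it and $H_L$ is strictly decreasing in $\alpha$ below it. The same holds at the exit. This proves the existence of the three current regimes conjectured for $d=1$ in [12], and extends it to every $d$.

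## 4. Summary and Conclusions

We have treated the open TASEP with both extended particles and site-dependent rates, without mean field or hydrodynamic assumptions. For arbitrary rates, the current obeys the explicit bounds (9), (10) and (18), and it is determined by the slowest short segment through (13). When rates $d$ sites apart are nearly equal, the limiting current is exactly (16). This contains the formulae of [3] and [10], and extends them to lattices whose neighboring rates differ by any amount.

Several questions remain. For general rates at fixed $d$ we have bounds and a reduction to segments, but no closed formula. Interior density profiles have been obtained only for the matched lattice, and backward hops are not covered because they destroy the recursion (2).

The constants in (13) and (17) are also crude, since $\varepsilon_v<1$ requires $v$ to be several hundred. For lattices the size of typical genes, the finite-$N$ bounds (9) and (10) are the useful statements. For uniform rates and $d=1$, the exact solution [1] shows that the true error in (13) is of order $1/v$. We do not know whether that order holds for all rates.
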